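# Non-abelian descent for zero-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For rational points, descent under non-abelian groups can give a stronger obstruction than the Brauer group. We prove that for zero-cycles on a smooth projective variety over a number field, no torsor under a linear algebraic group does so. For varieties with finite geometric fundamental group, we prove the equivalence of the étale-Brauer and Brauer–Manin obstructions for zero-cycles predicted by Balestrieri and Berg. We also extend to these varieties Liang's passage from rational points to zero-cycles. Finally, we prove a descent theorem for Conjecture (E) that does not require rational connectedness. In particular, Conjecture (E) for K3 surfaces implies Conjecture (E) for Enriques surfaces.

## 1. Introduction

Throughout, $k$ is a number field, $\Gamma_F$ is the absolute Galois group of a field $F$, and *nice* means smooth, projective and geometrically integral. For a nice $k$-variety $X$ put
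$$\mathrm{CH}_{0,\mathbb A}(X)=\prod_v \mathrm{CH}'_0(X_{k_v}).$$
Here $\mathrm{CH}'_0=\mathrm{CH}_0$ at finite places, and $\mathrm{CH}_0'$ is $\mathrm{CH}_0$ modulo norms from $\bar k_v$ at infinite places. Write $\widehat M=\varprojlim M/n$. Conjecture (E) of Colliot-Thélène, Sansuc, Kato and Saito (see [Wi]) asserts the exactness of
$$\widehat{\mathrm{CH}_0(X)}\longrightarrow \widehat{\mathrm{CH}_{0,\mathbb A}(X)}\longrightarrow \operatorname{Hom}(\operatorname{Br}X,\mathbb Q/\mathbb Z).\tag{E}$$

For rational points, the étale-Brauer obstruction is strictly stronger than the Brauer–Manin obstruction, already on Enriques surfaces [HS, BBMPV]. Conjecture (E) predicts that this extra strength disappears for zero-cycles. Balestrieri and Berg defined descent sets and an étale-Brauer set for zero-cycles, and recorded the following expectation [BB, §1.3].

> **(BB)** Let $(z_v)$ be a family of local zero-cycles of degree $1$ orthogonal to $\operatorname{Br}X$. For every $n$ and every finite set of places $S$, some element of the étale-Brauer set of degree $1$ agrees with $z_v$ in $\mathrm{CH}_0(X_{k_v})/n$ for all $v\in S$.

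### Previous results

* **Comparison of obstructions.** After work in [Zh] and [BGNSST], Balestrieri [Ba] proved that descent under *connected* groups cuts out the Brauer–Manin set of zero-cycles. Universal torsors are treated in [BB]. Cao and Zhou [CZ] showed that the Brauer groups of symmetric powers give no new obstruction. I know of no earlier comparison for general disconnected groups.
* **From points to zero-cycles.** For rationally connected $X$, Liang [Lia] proved that if the Brauer–Manin obstruction controls rational points over all finite extensions, then (E) holds. There are analogues for K3 surfaces [Ie], and for Kummer varieties and products [BaN]. These arguments need $\operatorname{Br}(X_L)/\operatorname{Br}(L)$ not to grow for suitable extensions $L$. They break down when $\operatorname{Pic}\bar X$ has torsion.
* **Descent for (E).** Harpaz and Wittenberg [HW] proved (E) for compactifications of homogeneous spaces of linear groups. Linh [Lin] proved that (E) descends along torsors with *rationally connected* total space.
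* **Enriques surfaces.** Assuming Skorobogatov's conjecture on K3 surfaces, [BB] shows that the *étale-Brauer* obstruction controls zero-cycles on Enriques surfaces. This does not give (E), because (BB) was not known.

### New results

Let $L/k$ be finite, and let $y=(y_w)$ be an adelic point of an $L$-variety mapping to $X_L$. We write $[y]\in \mathrm{CH}_{0,\mathbb A}(X)$ for the family whose $v$-component is the sum of the push-forwards of the $y_w$ with $w\mid v$. A congruence modulo $n$ means equality in $\mathrm{CH}_{0,\mathbb A}(X)/n$, so it is a condition at all places.

In Theorems 1 and 2, $X$ is a nice $k$-variety, $z\in\widehat{\mathrm{CH}_{0,\mathbb A}(X)}$ is orthogonal to $\operatorname{Br}X$, and $n\ge1$.

**Theorem 1.** *Let $U\subset X$ be dense open, and let $Y\to U$ be a torsor under any linear algebraic $k$-group $H$. There exist a finite extension $L/k$, a class $\sigma\in H^1(L,H)$, and a point $y\in Y^\sigma(\mathbb A_L)$ orthogonal to $\operatorname{Br}(Y^\sigma)[n]$, such that $[y]\equiv z \pmod n$.*

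**Theorem 2.** *Suppose that $\pi_1(\bar X)$ is finite. There exist a finite extension $L/k$, a finite étale cover $V\to X_L$ with $V$ nice and geometrically simply connected, and $y\in V(\mathbb A_L)^{\operatorname{Br}}$, such that $[y]\equiv z\pmod n$. Consequently:*

1. *(BB) holds for $X$, in every degree and at all places at once.*
2. *Suppose that $X(\mathbb A_L)^{\text{ét},\operatorname{Br}}\neq\emptyset$ implies $X(L)\ne\emptyset$ for all finite $L/k$. Then the Brauer–Manin obstruction is the only obstruction to the existence on $X$ of a zero-cycle of any given degree.*
3. *If $X(L)$ is dense in $X(\mathbb A_L)^{\text{ét},\operatorname{Br}}$ for all finite $L/k$, then $X$ satisfies (E).*

**Theorem 3.** *Let $Y\to U\subset X$ be as in Theorem 1, with $Y$ geometrically integral. Suppose that a smooth compactification $Y^c$ has $H^1(Y^c,\mathcal O)=0$. If smooth compactifications of $Y^\sigma$ satisfy (E) for all finite $L/k$ and all $\sigma\in H^1(L,H)$, then $X$ satisfies (E).*

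**Corollary 4.** *(a) If K3 surfaces over number fields satisfy (E), then so do Enriques surfaces. The same conclusion holds if rational points on K3 surfaces are always dense in the Brauer–Manin set.*

*(b) Suppose that every K3 surface over a number field with non-empty Brauer–Manin set has a rational point, or merely a zero-cycle of degree $1$. Then on Enriques surfaces the Brauer–Manin obstruction is the only obstruction to the existence of a zero-cycle of any given degree.*

No finiteness of Brauer groups and no form of the Tate conjecture is assumed. The statements about (E) are implications; I claim no new unconditional case of (E). When $\pi_1(\bar X)$ is infinite, I prove only the finite-level form of (BB) given by Theorem 1.

### Method

The starting point is the "unfair comparison" of Cao and Liang [CL]. Faced with Brauer classes they cannot control, they kill them by pulling back to a universal $n$-torsion torsor. The Hochschild–Serre filtration shows that this works for all twists at once. We use this idea in Lemma 5.2 to kill the classes that appear as $L$ and $\sigma$ vary.

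What remains is a problem about finite covers. We must construct a global twist with prescribed local behaviour and *no further ramification*. This is done by a moving lemma (§3) and by a classification of reciprocity laws (§4). The Sylow reduction and the fibration over $\mathbb G_m$ in §4 are adapted from [HW]. Moving a zero-cycle in a large linear system goes back to Salberger.

We use class field theory freely, including $H^3(k,\bar k^*)=0$ and Tate's theorem $H^2(k,\mathbb Q/\mathbb Z)=0$.

## 2. Finite gerbes and reciprocity laws

A *finite gerbe* over $k$ is an extension of profinite groups
$$1\to G\to\Pi\to\Gamma_k\to1$$
with $G$ finite. A *level* is an open normal subgroup $\Sigma\subset\Pi$ with $\Sigma\cap G=1$. It maps isomorphically onto $\Gamma_K$ for a finite Galois extension $K/k$. With $\bar\Pi=\Pi/\Sigma$, we have $\Pi=\bar\Pi\times_{\operatorname{Gal}(K/k)}\Gamma_k$.

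For a field $F\supset k$, let $\Pi(F)$ be the set of $G$-conjugacy classes of continuous lifts $\Gamma_F\to\Pi$ of $\Gamma_F\to\Gamma_k$. Equivalently, it classifies $\bar\Pi$-torsors over $F$ with an equivariant map to $\operatorname{Spec}K$. Any two elements of $\Pi(F)$ agree over an extension of degree at most $|G|$.

A *global point* is a pair $(L,x)$ with $L/k$ finite and $x\in\Pi(L)$. It is *$\Sigma$-generic* if $\Gamma_L\to\bar\Pi$ is onto.

A *local point* over $v$ is an isomorphism class of pairs $(F,x)$ with $F/k_v$ finite and $x\in\Pi(F)$. It is *complex* if $F\simeq\mathbb C$. It is *unramified* if $v$ is finite and unramified in $K$, and $\Gamma_F\to\bar\Pi$ is unramified. Changing the level changes this notion over only finitely many $v$.

For a global point we write $x_v=\sum_{w\mid v}(L_w,x)$, a formal sum of local points. Every local point $(F,x)$ is a completion of a global point. Indeed, the algebraic closure of $k$ in $F$ has the same Galois group as $F$.

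### Covers

Let $U$ be a smooth geometrically integral $k$-variety. A *Galois cover* of $U$ will mean a connected finite étale $\bar V\to\bar U$ that is Galois over $U$. Its Galois group over $U$ is a finite gerbe $\Pi$.

A point $P\in U(F)$ has a class $\operatorname{cl}(P)\in\Pi(F)$. Each $x\in\Pi(F)$ defines a twist $V^x\to U_F$, and $P$ lifts to $V^x(F)$ if and only if $\operatorname{cl}(P)=x$.

A finite étale $k_v$-scheme $Z$ mapping to $U$ has a class $\operatorname{cl}(Z)$, which is a sum of local points. By Krasner's lemma, this class is locally constant in finite étale families.

### Reciprocity laws

**Definition.** A *reciprocity law* on $\Pi$ is a function $\lambda$ from local points to $\mathbb Q/\mathbb Z$ such that:

* $\lambda$ is killed by a positive integer;
* $\lambda$ vanishes on complex points, and on unramified points over almost all $v$;
* $\sum_w\lambda(L_w,x)=0$ for every global point $(L,x)$.

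Put $\operatorname{Br}\Pi=H^2(\Pi,\bar k^*)=H^2(\Pi,\mu_\infty)$. Each $\beta\in\operatorname{Br}\Pi$ defines the law $(F,x)\mapsto\operatorname{inv}_F x^*\beta$. We call such laws *Brauer*. Laws pull back along homomorphisms $\Pi'\to\Pi$ lying over an inclusion $\Gamma_L\subset\Gamma_k$.

**Lemma 2.1.** *For every law, $\lambda(F',x)=[F':F]\,\lambda(F,x)$.*

*Proof.* Write $(F,x)=(L_w,x)$ with $(L,x)$ global, and let $d=[F':F]$. Choose a finite set $T\ni w$ of places of $L$ outside which $\lambda$ vanishes on all extensions of the completions of $(L,x)$. Choose an étale $L$-algebra $L'$ of degree $d$ with $L'\otimes_LL_w=F'$, split at the other places of $T$. Subtract $d$ times the reciprocity relation for $(L,x)$ from the relation for $(L',x)$. ∎

In particular, every law on the trivial gerbe $\Gamma_k$ is Brauer. Indeed, the numbers $\lambda(k_v)$ are the invariants of an element of $\operatorname{Br}k$.

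## 3. A moving lemma

Let $\mathcal A$ be a set of local points of $\Pi$, called *allowed*, and let $N\ge3$. We call $(\mathcal A,N)$ *admissible* if:

* **(A1)** all complex points are allowed, as are all unramified points over almost all $v$;
* **(A2)** for each local point $(F,x)$ there is an étale $F$-algebra $\prod F_i$ of degree $N$ with every $(F_i,x)$ allowed.

Let $\mathcal D$ be the free $\mathbb Z/N$-module on the local points, modulo the allowed points and the sums $\sum_vx_v$ attached to global points. The characters of $\mathcal D$ are exactly the laws that are killed by $N$ and vanish on $\mathcal A$.

**Proposition 3.1.** *Let $(\mathcal A,N)$ be admissible. Let $\zeta=\sum_v\zeta_v$ be a finite sum of local points with class $0$ in $\mathcal D$. For every level $\Sigma$ there is a $\Sigma$-generic global point $(L,x)$ such that, for every $v$,*
$$x_v=\zeta_v+(\text{a sum of allowed points}).$$

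We first make a Godeaux–Serre construction. Let $\mathbb P$ be the projective space of three copies of the regular representation of $\bar\Pi$ over $k$. Its dimension $r$ is at least $2$, and the complement of the free locus $\mathbb P^0$ has codimension at least $2$. Put
$$B=\mathbb P^0_K/\bar\Pi\ \subset\ B^c=\mathbb P_K/\bar\Pi$$
for the diagonal action, and fix a projective embedding of $B^c$. Then $\mathbb P^0_{\bar k}$ is a Galois cover of $B$ with group $\Pi$. By Hilbert 90, all its twists are open subsets of projective spaces.

Let $A$ be an étale algebra over a field $F\supset k$, and let $\xi$ consist of a point of $\Pi$ over each factor of $A$. Take the Weil restriction from $A$ to $F$ of the twist by $\xi$. Let $R_\xi$ be the open subset where the induced map from $\operatorname{Spec}A$ to $B_F$ is a closed immersion. It is a non-empty smooth $F$-rational variety. Over any extension of $F$, its points yield exactly the embeddings of class $\xi$. In particular, every sum of local points over $v$ is the class of a reduced finite subscheme of $B_{k_v}$.

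**Lemma 3.2.** *Let $C\subset B_{k_v}$ be a nice curve of genus $g$. Let $D\subset C$ be a reduced divisor, and let $\mathcal L$ be a line bundle of degree $>2g+\deg D$. Then $\mathcal L^N$ has a section whose zero scheme is reduced, contains $D$, and has class $N\operatorname{cl}(D)+(\text{allowed points})$.*

*Proof.* The bundle $\mathcal L(-D)$ is base point free. So $\mathcal L$ has a section $h$ with reduced zero scheme $E=D\sqcup D'$.

Choose an étale cover $E'\to E$ of degree $N$ that is split over $D$ and is given by (A2) over $D'$. Trivialise $\mathcal L|_E$, and present $E'$ by a generator of trace zero:
$$y^N+a_2y^{N-2}+\dots+a_N=0 .$$
Over $D$, take the roots to be distinct integers with sum zero, one of which is $0$. This is possible because $N\geq3$. Thus $a_N|_D=0$.

For $i\ge2$ we have $H^1(C,\mathcal L^{i-1})=0$, so $a_i$ lifts to $u_i\in H^0(C,\mathcal L^i)$. Let $y$ now denote the tautological section on the total space $\operatorname{Tot}\mathcal L$. Define $\mathcal E\subset \operatorname{Tot}\mathcal L\times\mathbb A^1$ by
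$$y^N+\sum_{i\ge2}u_iy^{N-i}=0,\qquad h=\varepsilon y .$$
This scheme is proper over the $\varepsilon$-line, with fibre $E'$ at $0$. It is cut out by two equations in a smooth scheme of relative dimension $2$. Hence it is finite étale over a neighbourhood of $0$.

For $\varepsilon\ne0$, its fibre maps isomorphically onto the zero scheme of
$$f_\varepsilon=h^N+\sum_{i\ge2}\varepsilon^iu_ih^{N-i}.$$
This section vanishes on $D$. For small $\varepsilon\ne0$, its zero scheme is reduced and has the same class as $E'\to C$. ∎

*Proof of Proposition 3.1.*

**Step 1.** By hypothesis there is a finite sum $\xi$ of global points such that every non-allowed point has multiplicity divisible by $N$ in $\sum_v\xi_v+\zeta$. We may assume that $\xi$ is non-empty, and regard it as a point over an étale $k$-algebra $A$ of degree $d$.

Let $T$ be a finite set containing the infinite places, the support of $\zeta$, the exceptions in (A1), and the places where $\xi$ ramifies. For $v\in T$ we can write
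$$\xi_v+\zeta_v+\alpha_v=N\eta_v,$$
where $\alpha_v$ is a sum of allowed points and $\eta_v$ is a sum of local points. Choose a reduced $D_v\subset B_{k_v}$ of class $\eta_v$.

**Step 2: local curves.** Apply Bertini's theorem with prescribed points [KA]. For a large $e\ge d$ and each $v\in T$, there is an $(r-1)$-tuple $\mathbf g_v$ of forms of degree $e$ that cuts out on $B^c_{k_v}$ a smooth curve $C_v$ with $D_v\subset C_v\subset B_{k_v}$.

Cutting out a smooth curve inside $B$ is an open condition on the tuple. All such curves have the same degree $\Delta$ and genus $g$. Their preimages in $\mathbb P_{\bar k}$ are complete intersection curves, hence connected.

Choose $e'\ge\max(\Delta,d)$ with $e'\Delta>2g+d$, and with $e'\Delta>2g+\deg D_v$ for all $v\in T$. On every such curve, the forms of any degree $\ge\Delta$ cut out a complete linear system [GLP].

Lemma 3.2 with $\mathcal L=\mathcal O(e')$ now gives a form $f_v$ of degree $Ne'$ whose zero scheme on $C_v$ is reduced, of class
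$$\xi_v+\zeta_v+(\text{allowed points}).$$
A part of class $\xi_v$ is the image of some $\iota_v\in R_\xi(k_v)$.

**Step 3: a global curve.** Consider the triples $(\iota,\mathbf g,f)$ in which $\iota\in R_\xi$ and the forms $\mathbf g,f$ vanish on the image of $\iota$. Any $d$ distinct points impose independent conditions in these degrees. So the triples form a vector bundle over $R_\xi$, which is a smooth $k$-rational variety.

By weak approximation, choose a $k$-point $(\iota,\mathbf g,f^0)$ close to $(\iota_v,\mathbf g_v,f_v)$ for $v\in T$. We obtain a nice curve $C\subset B$ containing the image $D$ of $\iota$. The zero scheme of $f^0$ on $C$ is $D\sqcup Z^0$, and $\operatorname{cl}(Z^0_{k_v})=\zeta_v+(\text{allowed points})$ for $v\in T$.

**Step 4: the other places.** The preimage $\tilde C\subset\mathbb P_K$ of $C$ is integral, and it is a $\bar\Pi$-torsor over $C$. Spread this torsor out. Since $C$ is *projective*, there is a finite $T'\supset T$ such that all points of $C$ over finite extensions of $k_v$, for $v\notin T'$, have unramified class. These classes are allowed.

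Let $\mathcal F$ be the vector space of forms of degree $Ne'$ vanishing on $D$. For $v\in T'\smallsetminus T$, apply Lemma 3.2 to $D_{k_v}\subset C_{k_v}$. We get $f_v\in \mathcal F\otimes k_v$ whose zero scheme is reduced and whose residual part has class $(N-1)\xi_v+(\text{allowed points})$. All these points are allowed.

The forms in $\mathcal F$ have no common zero outside $D$. Hence
$$\{(P,f)\in\tilde C\times \mathcal F:\ P\text{ does not lie over }D,\ f(P)=0\}$$
is a vector bundle over an integral curve. It is therefore integral, and it is generically finite over $\mathcal F$.

By Hilbert's irreducibility theorem with approximation [Se, §§3.3–3.5], choose $f\in\mathcal F$ with integral fibre, close to $f^0$ at $T$ and close to $f_v$ at $v\in T'\smallsetminus T$. The residual zero scheme of $f$ on $C$ is then a closed point $\operatorname{Spec}L$. Its class $x$ is $\Sigma$-generic and has the required local components. ∎

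## 4. Every reciprocity law is Brauer

**Theorem 4.1.** *Every reciprocity law on a finite gerbe over a number field is Brauer.*

Put $R_m=\mu_m\rtimes\Gamma_k$ and $R_\infty=\varprojlim R_m=\hat{\mathbb Z}(1)\rtimes\Gamma_k$. An element $t\in F^*$, with a compatible choice of roots, gives a Kummer section $\kappa_t:\Gamma_F\to R_\infty$. This identifies $R_m(F)$ with $F^*/F^{*m}$.

The groups $H^j(\hat{\mathbb Z}(1),\bar k^*)$ are $\bar k^*$, $\mathbb Q/\mathbb Z$ and $0$ for $j=0$, $j=1$ and $j\ge2$. The Hochschild–Serre spectral sequence therefore gives
$$H^3(R_\infty,\bar k^*)=0.\tag{4.1}$$

**Lemma 4.2.** *Every law on $R_m$ is Brauer.*

*Proof.* After subtracting a class from $\operatorname{Br}k$, we may assume $\lambda(F,1)=0$ for all $F$. We first show that
$$\lambda(F,t_1t_2)=\lambda(F,t_1)+\lambda(F,t_2).$$

Write $F=L_w$. We may assume that $t_1,t_2\in L^*$, that $t_1\ne t_2$, and that $u=t_1t_2\ne1$. Choose a finite set $T$ of places of $L$ containing $w$ and the infinite places. Take it so large that, outside $T$, the $t_i$ are units and $\lambda(F',t)=0$ whenever $m$ divides the valuation of $t$ in $F'$. Fix a place $w_0\notin T$.

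By strong approximation there is $a\in L$, integral outside $T\cup\{w_0\}$, that is close to $1+u$ at $w$ and close to $t_1+t_2$ on $T\smallsetminus\{w\}$. There is also $\epsilon\in L^*$, integral outside $T\cup\{w_0\}$, with $|\epsilon|<1$ on $T$. The product formula gives $w_0(\epsilon)<0$. Replacing $a$ by $a+\epsilon^{mj}$ with $j$ large, we arrange that $w_0(a)$ is a negative multiple of $m$.

Consider the element $t$ of the étale algebra $L[t]/(t^2-at+u)$. It is a unit outside $T\cup\{w_0\}$. The place $w_0$ splits, and $t$ has valuations $\pm w_0(a)$ above it. So only $T$ contributes to its reciprocity relation. Subtracting the relations for $(L,t_1)$ and $(L,t_2)$ leaves
$$\lambda(F,1)+\lambda(F,u)=\lambda(F,t_1)+\lambda(F,t_2).$$

Thus $\lambda$ defines a character $\lambda_L$, of order dividing $m$, of the idele class group of each $L$. The characters $\lambda_L$ and $\lambda_k\circ N_{L/k}$ agree at all $w$ with $L_w=k_v$. These places have density one, so the characters are equal.

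By class field theory, $\lambda(F,t)=\operatorname{inv}_F(\chi\cup t)$ for a single $\chi\in H^1(k,\mathbb Z/m)$. This is the law of the cup product of $\chi$ with the tautological class in $H^1(R_m,\mu_m)$. ∎

Call a gerbe *locally neutral* if it has a point over every completion of its base field. Let $\phi:\Pi\to R_m$ be a surjection over $\Gamma_k$, and let $t\in L^*$. The *fibre* $\Pi_t=\Pi\times_{R_m,\kappa_t}\Gamma_L$ is a finite gerbe over $L$.

**Lemma 4.3.** *Suppose that $G$ is a $p$-group, and let $\lambda$ be a law on $\Pi$. If $\lambda$ is Brauer on every locally neutral fibre $\Pi_t$, over every finite $L/k$, then $\lambda$ is Brauer.*

*Proof.* Put $G_0=\ker\phi$. For a multiple $M$ of $m$, and for $M=\infty$, put $\Pi^{(M)}=\Pi\times_{R_m}R_M$. The Kummer section gives a map $\Pi_t\to\Pi^{(M)}$.

**Step 1: choice of a level.** Choose a level with $\mu_{|G|}\subset K$ and $\phi(\Sigma)=1\rtimes\Gamma_K$. The fibre at $1\in K^*$ is $G_0\times\Sigma$. It has a $K$-point, so $\lambda$ is Brauer on it.

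For cyclic $Z\subset G_0$ we have $H^2(Z,\bar k^*)=0$. So every Brauer class on $Z\times\Sigma$ dies after shrinking $\Sigma$. We may therefore assume:
$$\lambda\text{ vanishes on the gerbe }Z\times\Sigma\text{ for every cyclic }Z\subset G_0.\tag{4.2}$$

Put $Q=\bar\Pi/G_0=\mu_m\rtimes\operatorname{Gal}(K/k)$. Let $\nu$ be the finite group $\mu_{p^\infty}(K)$, and let $K^+=K(\mu_{p|\nu|})$. Call $t\in L^*$ *generic* if $\kappa_t$ maps $\Gamma_L$ onto $\mu_m\rtimes\operatorname{Gal}(K^+/k)$.

For generic $t$, the map $\Pi_t\to\bar\Pi$ is onto. Its kernel is $\Gamma_{L'}$, where $\operatorname{Gal}(L'/L)=Q$. Since $\Gamma_{L'}$ maps onto $\operatorname{Gal}(K^+/K)$, we have $\mu_{p^\infty}(L')=\nu$.

**Step 2: finitely many classes suffice on generic fibres.** Let $\mathcal C$ be the finite set of cochains $c\in C^2(\bar\Pi,\nu)$ such that $dc$ is inflated from a cocycle $\omega_c\in Z^3(Q,\nu)$. By (4.1), for a suitable finite $M$ there are cochains $u_c\in C^2(R_M,\bar k^*)$ with $du_c=\omega_c$. Put
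$$b_c=[c/u_c]\in\operatorname{Br}\Pi^{(M)}.$$

*Claim. If $t$ is generic and $\Pi_t$ is locally neutral, then $\lambda|_{\Pi_t}$ is the law of $b_c+\gamma$ for some $c\in\mathcal C$ and $\gamma\in\operatorname{Br}L$.*

Let $\beta\in\operatorname{Br}\Pi_t$ represent $\lambda$. By (4.2) with $Z=1$, its image in $\operatorname{Br}L'$ is locally trivial, hence zero. By Hilbert 90 and inflation–restriction, $\beta\in H^2(\bar\Pi,L'^*)$.

Let $Z\subset G_0$ be cyclic of order $e$. Let $a\in L'^*/L'^{*e}=H^2(Z,L'^*)$ be the restriction of $\beta$. By (4.2), the cyclic algebra $(\chi,a)$ is trivial for every place $w$ of $L'$ and every $\chi:\Gamma_{L'_w}\to Z$. So $a$ is everywhere locally an $e$-th power. Since $\mu_e\subset L'$, it is an $e$-th power.

The group $W=L'^*/\nu$ has no $p$-torsion, and $G_0$ acts trivially on it. Therefore
$$H^1(G_0,W)=0,\qquad H^2(G_0,W)=\operatorname{Hom}(G_0,W[1/p]/W).$$
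The second group is detected on cyclic subgroups. So the image of $\beta$ in $H^2(\bar\Pi,W)$ vanishes on $G_0$. By inflation–restriction, it comes from $H^2(Q,W)$.

Lifting cochains from $W$ to $L'^*$, we find that $\beta$ is represented by a cocycle $c\cdot u$ with $c\in C^2(\bar\Pi,\nu)$ and $u\in C^2(Q,L'^*)$. Then $dc=(du)^{-1}$, so $c\in\mathcal C$. On $\Pi_t$, the class $\beta-b_c$ is represented by $u\cdot\kappa_t^*u_c$, which is a cocycle on $\Gamma_L$. This proves the claim.

**Step 3: $\lambda$ is Brauer on $\Pi^{(M)}$.** Let $N_0$ be a multiple of $4$ that kills $\lambda$ and all $b_c$, and put $N=|Q|N_0$. Allow a local point of $R_M$ if it lifts, over the same field, to a point of $\Pi^{(M)}$ where $\lambda$ and all $b_c$ vanish.

Over almost all $v$, an unramified point lifts to an unramified point, by lifting Frobenius. So (A1) holds. The map $\Pi^{(M)}\to R_M$ is pulled back from $\bar\Pi\to Q$, so every local point lifts over an extension of degree dividing $|Q|$. Lemma 2.1 then gives (A2) at finite places. At infinite places, use copies of $\mathbb C$.

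Let $\mathcal D$ be the resulting group for $R_M$. Let $\mathcal M$ be the free $\mathbb Z/N$-module on the local points of $\Pi^{(M)}$. Projection to $R_M$ and evaluation of the $b_c$ give a map
$$\Psi:\mathcal M\to\mathcal D\oplus(\tfrac1N\mathbb Z/\mathbb Z)^{\mathcal C}.$$

Let $\zeta$ be a sum of local points representing an element of $\ker\Psi$. Proposition 3.1 for $R_M$, at a sufficiently small level, gives a generic $t\in L^*$ whose local components are the image of $\zeta$ together with allowed points.

Consequently $\Pi_t$ has a point over every $L_w$. These points can be chosen to consist of the summands of $\zeta$ and of points killed by $\lambda$ and by all $b_c$. Summing the identity of the claim over them gives
$$\lambda(\zeta)=b_c(\zeta)+\sum_w\operatorname{inv}_w\gamma=0 .$$

So $\lambda$ factors through $\Psi$, and extends to a character of the target of $\Psi$. Thus $\lambda$ is an integer combination of the $b_c$ plus a law pulled back from $R_M$. By Lemma 4.2, it is the law of some $\tilde\beta\in\operatorname{Br}\Pi^{(M)}$.

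**Step 4: descent to $\Pi$.** The kernel of $\Pi^{(\infty)}\to\Pi$ is isomorphic to $\hat{\mathbb Z}(1)$. This gives an exact sequence
$$\operatorname{Br}\Pi\to H^2(\Pi^{(\infty)},\bar k^*)\to\operatorname{Hom}(\Pi,\mathbb Q/\mathbb Z).$$
Let $\psi$ be the image of $\tilde\beta$ in the last group.

By Kummer theory, every local point $(F,x)$ of $\Pi$ lifts to $\Pi^{(\infty)}$. So the pull-back of $\Pi^{(\infty)}$ along $x$ is $\hat{\mathbb Z}(1)\rtimes\Gamma_F$. On the Kummer section of $s\in F^*$, the class $\tilde\beta$ takes the value $\pm(x^*\psi,s)$ plus a constant. The invariant of this value is $\lambda(F,x)$, whatever $s$ is. By local class field theory, $x^*\psi=0$.

By Chebotarev's theorem, every element of every finite quotient of $\Pi$ lies in the image of a local point. Hence $\psi=0$, and $\tilde\beta$ comes from $\operatorname{Br}\Pi$. Since all local points lift, this class represents $\lambda$. ∎

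*Proof of Theorem 4.1.* We may assume that $\lambda$ is killed by a power of a prime $p$. Take a level with $\mu_p\subset K$, and let $\Pi'\subset\Pi$ be the preimage of a Sylow $p$-subgroup of $\bar\Pi$. It is a gerbe over a number field containing $\mu_p$.

Suppose that $\beta'$ represents $\lambda$ on $\Pi'$. The double coset formula and Lemma 2.1 show that $\operatorname{cores}\beta'$ represents $[\Pi:\Pi']\lambda$. The index is prime to $p$, so $\lambda$ is Brauer.

We may therefore assume that $\mu_p\subset k$ and that $\bar\Pi$ is a $p$-group for some level. These conditions pass to fibres. We use induction on $|G|$, over all number fields at once. The case $G=1$ was treated after Lemma 2.1.

Suppose first that $\Pi$ is locally neutral. Choose $G_0\subset G$ of index $p$ and normal in $\Pi$. Then $\Pi/G_0$ is an extension of $\Gamma_k$ by $\mu_p$. Its class in $\operatorname{Br}(k)[p]$ is locally trivial, so $\Pi/G_0\simeq R_p$. The fibres have the smaller group $G_0$, so Lemma 4.3 applies with $m=p$.

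In general, apply Lemma 4.3 with $m=1$. The fibres are the base changes of $\Pi$, and the locally neutral ones have just been treated. ∎

## 5. Proof of Theorem 1

Fix $X$, $z$ and $n$ as in Theorem 1. Let $\bar V$ be a Galois cover of a dense open $U\subset X$, with group $\Pi$, and fix a level $\Sigma$.

**Proposition 5.1.** *For every finite set of places $S$, there are a $\Sigma$-generic global point $(L,x)$ and $y\in V^x(\mathbb A_L)$ such that $[y]$ and $z$ agree modulo $n$ at all $v\in S$.*

*Proof.* Enlarge $S$ so that it contains the infinite places and so that $U$ and the cover spread out smoothly outside $S$. The twist by an unramified local point then has smooth, geometrically integral reduction. The Lang–Weil estimates are uniform in the twist. So, by Hensel's lemma, we may assume that every unramified local point over $v\notin S$ is the class of an integral point of $U$.

For $v\notin S$, allow the classes of all local points of $U$. For $v\in S$, allow the classes of the points $P\in U(F)$ whose push-forward to $\mathrm{CH}_0'(X_{k_v})/n$ is zero. Then (A1) holds.

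For each finite $v$, fix $P_v\in U(E_v)$ as follows. If $v\notin S$, take $E_v=k_v$. If $v\in S$, take a closed point of $U_{k_v}$, and let $E_v$ be an extension of degree $n$ of its residue field. All extensions of $\operatorname{cl}(P_v)$ are allowed. Any local point over $v$ becomes such an extension over a field of relative degree at most $b=|G|\max_v[E_v:k_v]$. So (A2) holds with $N=4n\cdot b!$.

Represent $z$ modulo $N$ by a family of cycles $(z_v)$. For $v\in S$, we may take $z_v$ supported in $U$, by the usual moving lemma. We may also take it effective, by replacing $-P$ with $(N-1)P$. Put $\zeta=\sum_{v\in S}\operatorname{cl}(z_v)$.

Let $\lambda$ be a character of $\mathcal D$. By Theorem 4.1 it comes from $\operatorname{Br}\Pi$. Let $\beta\in\operatorname{Br}U$ be the inflation of a class representing it. Then $\beta$ vanishes on all local points of $U$ over $v\notin S$.

Harari proved that a class in $\operatorname{Br}U\smallsetminus\operatorname{Br}X$ takes a non-zero value on $U(k_v)$ for infinitely many $v$ [Ha, Théorème 2.1.1]. Hence $\beta\in\operatorname{Br}X$. Points of $U$ generate each $\mathrm{CH}_0(X_{k_v})$. So the local pairings with $\beta$ are killed by $N$, and they vanish for $v\notin S$. Therefore
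$$\lambda(\zeta)=\langle\beta,z\rangle=0.$$

Thus $\zeta=0$ in $\mathcal D$. Let $(L,x)$ be given by Proposition 3.1. Every $(L_w,x)$ is the class of a point of $U(L_w)$. Above $v\in S$, choose these points to be the points of $z_v$ together with points whose push-forward is zero modulo $n$. At almost all $w$, choose them integral. They lift to the required $y\in V^x(\mathbb A_L)$. ∎

The next lemma is our version of the idea of [CL, §4].

**Lemma 5.2.** *There is a Galois cover $\bar V_2$ of a dense open $U'\subset U$, dominating $\bar V$, with the following property. Let $(L,x_2)$ be any global point of its group, with image $x\in\Pi(L)$. Then $\operatorname{Br}(V^x)[n]$ pulls back to constant classes on $V_2^{x_2}$.*

*Proof.* The finite group $H^2(\bar V,\mu_n)$ dies in a finite extension of $\bar k(\bar V)$, which we may take Galois over $k(U)$. So it dies on a Galois cover $\bar V_1$ of some dense open $U'$.

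Let $\bar V_2\to\bar V_1$ be the universal $n$-torsion torsor, that is, the cover with group $\pi_1(\bar V_1)^{\mathrm{ab}}/n$. It is defined by a characteristic subgroup, so it is Galois over $U'$. The map $H^1(\bar V_1,\mu_n)\to H^1(\bar V_2,\mu_n)$ is zero.

Let $x_1$ be the image of $x_2$ in the group of $\bar V_1$. Consider the Hochschild–Serre filtration $F^0\supset F^1\supset F^2$ on $H^2(-,\mu_n)$. Pull-back to $V_1^{x_1}$ sends $H^2(V^x,\mu_n)$ into $F^1$. Further pull-back to $V_2^{x_2}$ is zero on $F^1/F^2\subset H^1(L,H^1(\bar V_1,\mu_n))$. So the image lies in $F^2$, which comes from $H^2(L,\mu_n)$. Finally, $H^2(V^x,\mu_n)$ surjects onto $\operatorname{Br}(V^x)[n]$. ∎

The following lemma is a standard consequence of two known theorems.

**Lemma 5.3.** *There is a finite set $S$ such that an element of $\mathrm{CH}_{0,\mathbb A}(X)/n$ that is orthogonal to $\operatorname{Br}(X)[n]$ and vanishes at $S$ is zero.*

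*Proof.* Let $d=\dim X$. Let $\mathcal X$ be a smooth projective model over $\mathcal O_{S_0}$, where $S_0$ contains the infinite places and those dividing $n$.

For $v\notin S_0$, Saito and Sato [SS] prove that $\mathrm{CH}_1(\mathcal X_{\mathcal O_v})/n\simeq H^{2d}(\mathcal X_{\mathcal O_v},\mu_n^{\otimes d})$. The first group surjects onto $\mathrm{CH}_0(X_{k_v})/n$. The second injects into $H^{2d}(X_{k_v},\mu_n^{\otimes d})$, because cup product with a uniformiser splits the residue maps. So the cycle map is injective on $\mathrm{CH}_0(X_{k_v})/n$, and its image has zero residue.

Let $\mathcal K$ be the orthogonal of $\operatorname{Br}(X)[n]$ in $\mathrm{CH}_{0,\mathbb A}(X)/n$. For finite $T\supset S_0$, Poitou–Tate duality [GS] gives an exact sequence
$$H^{2d}(\mathcal X_{\mathcal O_T},\mu_n^{\otimes d})\to\bigoplus_{v\in T}H^{2d}(X_{k_v},\mu_n^{\otimes d})\to H^2(\mathcal X_{\mathcal O_T},\mu_n)^\vee,$$
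with Tate cohomology at the infinite places.

So the cycle classes at $T$ of an element of $\mathcal K$ come from a global class. This class has no residues on $T\smallsetminus S_0$, so it comes from the finite group $H^{2d}(\mathcal X,\mu_n^{\otimes d})$. The order of that group is independent of $T$. Hence the image of $\mathcal K$ in $\prod_{v\notin S_0}\mathrm{CH}_0(X_{k_v})/n$ is finite, and finitely many places detect it. ∎

**Proposition 5.4.** *There are a $\Sigma$-generic $(L,x)$ and a point $y\in V^x(\mathbb A_L)$ orthogonal to $\operatorname{Br}(V^x)[n]$, with $[y]\equiv z\pmod n$.*

*Proof.* Apply Proposition 5.1 to the cover $\bar V_2$ of Lemma 5.2. Use a level that maps into $\Sigma$, and the set $S$ of Lemma 5.3. The image $y$ in $V^x$ of the resulting adelic point is orthogonal to $\operatorname{Br}(V^x)[n]$. Hence $[y]-z$ is orthogonal to $\operatorname{Br}(X)[n]$, and Lemma 5.3 applies. ∎

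To pass to linear groups we use an argument of the kind found in [CGR].

**Lemma 5.5.** *A torsor $E$ under a linear $k$-group $H$, over a field $F\supset k$, is induced from a finite $k$-subgroup of $H$.*

*Proof.* By the Levi decomposition we may assume that $H^0$ is reductive. The twisted group has a maximal $F$-torus, so $E$ reduces to the normaliser of a maximal $k$-torus $T$. We may thus assume $H^0=T$.

There is a finite $k$-subgroup $J_0$ with $H=TJ_0$ [Bri, Theorem 1.1]. The quotient $E/J_0$ is a torsor under a twist of $T/(T\cap J_0)$. Let $r$ kill its class, and put $J=J_0\cdot\{t\in T: t^r\in J_0\}$. Then $E/J$ is the push-forward of $E/J_0$ under multiplication by $r$. So it has an $F$-point, and $E$ reduces to $J$. ∎

*Proof of Theorem 1.* After shrinking $U$, the torsor $Y$ contains a torsor $Y_J$ under a finite $k$-subgroup $J\subset H$. Let $\bar V$ be a connected component of $\bar Y_J$. It is a Galois cover of $U$, whose group $\Pi$ is its stabiliser in $J(\bar k)\rtimes\Gamma_k$.

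A point $x\in\Pi(L)$ thus gives a cocycle $\sigma$ with values in $J(\bar k)$, and a morphism $V^x\to Y^\sigma$ over $U_L$. Take the image in $Y^\sigma$ of the point given by Proposition 5.4. ∎

## 6. Varieties with $H^1(\mathcal O)=0$

We now pass from $n$-torsion Brauer classes to all $p$-primary classes. Let $\bar Y$ be a nice $\bar k$-variety with $H^1(\bar Y,\mathcal O)=0$, with a continuous semilinear action of a finite gerbe $\Pi$. Each $x\in\Pi(L)$ gives a nice $L$-form $Y^x$.

**Lemma 6.1.** *For each prime $p$ there are a level $\Sigma$ and a power $N$ of $p$ such that $N\cdot H^2(Y^x,\mu_{p^\infty})$ is divisible for every $\Sigma$-generic $(L,x)$.*

*Proof.* The $\Pi$-module $D=H^2(\bar Y,\mu_{p^\infty})$ is of cofinite type. Let $D_1=\{a\in D:pa\in D^\Pi\}$. Since $D_1/D^\Pi$ is finite, some level $\Sigma$ acts trivially on $D_1$.

For $\Sigma$-generic $x$ we have $D^{x(\Gamma_L)}=D^\Pi$. Otherwise the larger group would contain an element of $D_1\smallsetminus D^\Pi$, and this element would be fixed by $x(\Gamma_L)\Sigma=\Pi$.

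Let $t$ be the order of the finite group $H^1(\bar Y,\mu_{p^\infty})$. Let $s$ be a power of $p$ such that $sD^\Pi$ is divisible. Since $H^3(L,\mu_{p^\infty})=0$, the Hochschild–Serre filtration of $H^2(Y^x,\mu_{p^\infty})$ has these graded pieces:

* a quotient of $\operatorname{Br}(L)\{p\}$;
* a group killed by $t$;
* a group between $tD^\Pi$ and $D^\Pi$.

They become divisible after multiplication by $p$, $t$ and $s$ respectively. If $0\to A'\to A\to A''\to0$ is exact and $aA'$ and $bA''$ are divisible, then $abA$ is divisible. So $N=pts$ works. ∎

Taking $\Pi=\Gamma_k$ and $L=k$, the lemma applies to any single nice variety with $H^1(\mathcal O)=0$. Note also that if $NA$ is divisible, then $A=NA+A[N]$.

**Lemma 6.2.** *Let $Y$ be a nice variety over a number field $L$, with $H^1(Y,\mathcal O)=0$. The maximal divisible subgroup of $H^2(Y,\mu_{p^\infty})$ is orthogonal to every adelic point.*

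*Proof.* It suffices to show that this subgroup kills local zero-cycles of degree $0$. Indeed, let $P$ be a closed point of degree $e$, and write a given element as $\beta=e\beta'$ inside the subgroup. Then $\langle\beta,y\rangle=\langle\beta',ey-P\rangle=0$.

The assertion is clear at infinite places. Let $F$ be a non-archimedean completion of $L$. The maximal divisible subgroup of $H^2(Y_F,\mu_{p^\infty})$ is the image of $H^2(Y_F,\mathbb Q_p(1))$. Take $\alpha$ in the latter group, and a nice curve $C\subset Y_F$ containing the support of the given cycle.

Chern classes of line bundles vanish on points. After subtracting a multiple of the hyperplane class, we may assume that $\alpha$ vanishes on $\bar C$. Then $\alpha|_C$ defines a class $c\in H^1(F,M)$, where
$$M=H^1(\bar C,\mathbb Q_p(1))=V_p(\operatorname{Jac}C).$$
We claim that $c$ lies in the $\mathbb Q_p$-span of the Kummer classes of $(\operatorname{Jac}C)(F)$. If the residue characteristic is not $p$, this is clear, since $H^1(F,M)=0$.

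Suppose that the residue characteristic is $p$. Since $H^1(\bar Y,\mathbb Q_p)=0$, the boundary map embeds $M$ in $M'=H^2_c(\bar Y\smallsetminus\bar C,\mathbb Q_p(1))$. The boundary of $\alpha|_C$ is zero. The boundary map is compatible with the Hochschild–Serre spectral sequences, and the term $H^1(F,M')$ receives no differential. Hence $c$ maps to $0$ in $H^1(F,M')$.

So the extension of $\mathbb Q_p$ by $M$ defined by $c$ is either split or a subrepresentation of $M'$. The representation $M'$ is de Rham [Ki]. Thus $c\in H^1_g(F,M)$. For an abelian variety, this group is the span of the Kummer classes [BK, Example 3.11]. This proves the claim.

Therefore $\alpha|_C$ is a constant class plus a $\mathbb Q_p$-combination of Chern classes of line bundles. So it kills cycles of degree $0$. ∎

**Proposition 6.3.** *In the situation of §5, let $\bar V\to\bar Y$ be a $\Pi$-equivariant morphism, with $\bar Y$ as above. There are $(L,x)$ and $y\in V^x(\mathbb A_L)$ such that $[y]\equiv z\pmod n$ and the image of $y$ in $Y^x$ is orthogonal to $\operatorname{Br}(Y^x)\{p\}$ for all $p\mid n$.*

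*Proof.* Lemma 6.1 gives integers $N_p$ and a common level for the primes $p\mid n$. Apply Proposition 5.4 with this level and with the integer $n\prod N_p$.

Put $A=H^2(Y^x,\mu_{p^\infty})$. The image of $y$ is orthogonal to $A[N_p]$ by construction, and to $N_pA$ by Lemma 6.2. These two subgroups generate $A$, which surjects onto $\operatorname{Br}(Y^x)\{p\}$. ∎

**Lemma 6.4.** *Let $X$ be nice with $H^1(X,\mathcal O)=0$. Suppose that every $z\in\widehat{\mathrm{CH}_{0,\mathbb A}(X)}$ orthogonal to $\operatorname{Br}X$ is congruent to a global class modulo every prime power. Then $X$ satisfies (E).*

*Proof.* The completions are products of $p$-adic completions, so we work at one prime $p$. By Lemma 6.1, $p^c\operatorname{Br}(X)\{p\}$ is divisible for some $c$.

Write $z=g_0+p^{c+1}z'$ with $g_0$ global. Then $z'$ is orthogonal to $p^{c+1}\operatorname{Br}(X)\{p\}=p^c\operatorname{Br}(X)\{p\}$. So $z=g_0+pz_1$, where $z_1=p^cz'$ is again orthogonal to $\operatorname{Br}X$. Iterating, we find that $z$ is the image of $\sum p^ig_i\in\varprojlim \mathrm{CH}_0(X)/p^i$. ∎

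*Proof of Theorem 3.* Choose $J$, $\bar V$ and $\Pi$ as in the proof of Theorem 1. Both (E) and $H^1(\mathcal O)$ are birational invariants. By equivariant resolution, we may take $Y^c$ to be a nice $J$-equivariant compactification with a morphism to $X$. Then $\Pi$ acts on $\bar Y^c$, and each $(Y^c)^x$ compactifies a twist $Y^\sigma$. Also $H^1(X,\mathcal O)=0$, since $Y^c$ dominates $X$.

Let $z$ be orthogonal to $\operatorname{Br}X$, and let $n$ be a power of $p$. Proposition 6.3 gives an adelic point $y$ of some $(Y^c)^x$ that is orthogonal to its $p$-primary Brauer group and satisfies $[y]\equiv z\pmod n$.

The $p$-adic component of the class of $y$ in $\widehat{\mathrm{CH}_{0,\mathbb A}((Y^c)^x)}$ is orthogonal to the whole Brauer group. By (E) for $(Y^c)^x$, the class of $y$ is congruent modulo $n$ to a global class. Push this class forward to $X$ and apply Lemma 6.4. ∎

## 7. Finite fundamental groups

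We use the following theorem of Bright and Newton [BrN, Theorem D]. Let a nice variety over a number field have finitely generated, torsion-free geometric Picard group. Then there is one finite set of places outside which every Brauer class has constant evaluation on the points over the completion.

*Proof of Theorem 2.* Apply Proposition 6.3 with $U=X$, taking $\bar V=\bar Y$ to be the universal cover. We obtain a geometrically simply connected cover $V\to X_L$ and $y\in V(\mathbb A_L)$ with $[y]\equiv z\pmod n$. The character $\theta=\langle-,y\rangle$ of $\operatorname{Br}V$ vanishes on the $p$-primary part for every $p\mid n$.

**The character $\theta$ has finite order.** By Lemmas 6.1 and 6.2, it has finite order on each primary part. It remains to show that it vanishes on almost all of them.

Choose a finite extension $L_1/L$ and a point $P\in V(L_1)$. Let $S_1$ be the Bright–Newton set for $V_{L_1}$. For $\beta\in\operatorname{Br}V$,
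$$[L_1:L]\,\theta(\beta)=\sum_{w\in S_1}\operatorname{inv}_w\beta(y_w-P).$$
Each cycle $y_w-P$ lies on a nice curve. The group of local points of the Jacobian of that curve has a subgroup of finite index that is either pro-$q$ for some prime $q$, or divisible. So for almost all primes $\ell$, these finitely many cycle classes are infinitely $\ell$-divisible. Hence $\theta$ kills $\operatorname{Br}(V)\{\ell\}$ for almost all $\ell$.

**Removing $\theta$.** The order of $\theta$ is prime to $n$. Choose a positive multiple $a$ of this order with $a\equiv1\pmod n$. Let $L'/L$ have degree $a$ and be totally ramified at two places of good reduction of $V$ with different residue characteristics.

For each $\ell$, the module $H^2(\bar V,\mu_{\ell^\infty})$ is unramified at one of these two places. So it has the same invariants under $\Gamma_L$ and $\Gamma_{L'}$. Since $H^1(\bar V,\mu_\infty)=0$ and $H^3(L,\mu_\infty)=0$, there is an exact sequence
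$$\operatorname{Br}L\to H^2(V,\mu_\infty)\to H^2(\bar V,\mu_\infty)^{\Gamma_L}\to0,$$
and likewise over $L'$. Hence $\operatorname{Br}V_{L'}$ is generated by the images of $\operatorname{Br}V$ and $\operatorname{Br}L'$.

Let $y'\in V(\mathbb A_{L'})$ be the image of $y$. It pairs with $\beta\in\operatorname{Br}V$ to give $a\theta(\beta)=0$. So $y'\in V_{L'}(\mathbb A_{L'})^{\operatorname{Br}}$, and $[y']=a[y]\equiv z\pmod n$. This proves the main assertion. From now on $L$, $V$ and $y$ denote data as in that assertion.

Every finite torsor over $X_L$ becomes constant on $V$, so $V\to X_L$ factors through one of its twists. Hence the image of $y$ lies in $X(\mathbb A_L)^{\text{ét},\operatorname{Br}}$.

**(1)** Let $z=(z_v)$ have degree $\delta$, and let $P_0\in X$ be a closed point of degree $e$. Apply the main assertion with modulus $2ne$. Comparing degrees at a finite place gives $[L:k]=\delta+2nej$ for some integer $j$.

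The family of cycles $\tilde z=[y]-2njP_0$ has degree $\delta$. For every finite torsor over $X$, the image of $y$ lifts to a Brauer–Manin point of a twist over $L$, and $P_0$ lifts to a rational point of a twist over $k(P_0)$. These two fields do not depend on the torsor. So $\tilde z$ lies in the étale-Brauer set as defined in [BB].

At finite places, $\tilde z_v\equiv z_v\pmod n$. At an infinite place, $\mathrm{CH}'_0$ is killed by $2$. So $\tilde z_v-z_v$ is the norm of a class of degree $0$ over $\mathbb C$, and such a class is divisible.

**(2)** With $L$ as in (1), the hypothesis gives a point of $X(L)$. Its push-forward to $X$, minus $2njP_0$, has degree $\delta$.

**(3)** Let $S$ be the set of Lemma 5.3. The class of a local point in $\mathrm{CH}_0/n$ is locally constant [Wi, Lemme 1.8]. So a point $P\in X(L)$ close enough to the image of $y$ has the same class as $z$ modulo $n$ at $S$. By Lemma 5.3, this holds at all places. Since $\pi_1(\bar X)$ is finite, $H^1(X,\mathcal O)=0$, and Lemma 6.4 gives (E). ∎

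*Proof of Corollary 4.* An Enriques surface has a $\mu_2$-torsor all of whose twists are K3 surfaces. So Theorem 3 gives the first part of (a).

For the remaining statements, the variety $V$ of Theorem 2 is a K3 surface. Run the proofs of (3) and (2), using a rational point of $V$ close to $y$ in the first case, and a zero-cycle of degree $1$ on $V$ in the second. ∎

## References

* [Ba] F. Balestrieri, *Connected descent and Brauer–Manin set for 0-cycles*, arXiv:2611.30562.
* [BB] F. Balestrieri, J. Berg, *Descent and étale-Brauer obstructions for 0-cycles*, arXiv:2202.08120.
* [BBMPV] F. Balestrieri, J. Berg, M. Manes, J. Park, B. Viray, *Insufficiency of the Brauer–Manin obstruction for rational points on Enriques surfaces*, in Directions in Number Theory, Springer, 2016.
* [BGNSST] F. Balestrieri, A. Greven, R. Newton, S. Sankar, K. Santicola, M. Trip, *Refined obstructions to local-global principles for 0-cycles*, arXiv:2605.08972.
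* [BaN] F. Balestrieri, R. Newton, *Arithmetic of rational points and zero-cycles on products of Kummer varieties and K3 surfaces*, arXiv:1805.12538.
* [BK] S. Bloch, K. Kato, *L-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I, 1990.
* [BrN] M. Bright, R. Newton, *Evaluating the wild Brauer group*, arXiv:2009.03282.
* [Bri] M. Brion, *On extensions of algebraic groups with finite quotient*, arXiv:1503.06564.
* [CL] Y. Cao, Y. Liang, *Étale Brauer–Manin obstruction for Weil restrictions*, arXiv, February 2022.
* [CZ] Y. Cao, L. Zhou, *Brauer–Manin obstruction for symmetric powers*, arXiv:2610.23430.
* [CGR] V. Chernousov, P. Gille, Z. Reichstein, *Resolving G-torsors by abelian base extensions*, arXiv:math/0404392.
* [GS] T. Geisser, A. Schmidt, *Poitou–Tate duality for arithmetic schemes*, Compos. Math. 154 (2018).
* [GLP] L. Gruson, R. Lazarsfeld, C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983).
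* [Ha] D. Harari, *Méthode des fibrations et obstruction de Manin*, Duke Math. J. 75 (1994).
* [HS] D. Harari, A. Skorobogatov, *Non-abelian descent and the arithmetic of Enriques surfaces*, IMRN (2005).
* [HW] Y. Harpaz, O. Wittenberg, *Zéro-cycles sur les espaces homogènes et problème de Galois inverse*, J. Amer. Math. Soc. 33 (2020).
* [Ie] E. Ieronymou, *The Brauer–Manin obstruction for zero-cycles on K3 surfaces*, arXiv:1804.03908.
* [Ki] M. Kisin, *Potential semi-stability of p-adic étale cohomology*, Israel J. Math. 129 (2002).
* [KA] S. Kleiman, A. Altman, *Bertini theorems for hypersurface sections containing a subscheme*, Comm. Algebra 7 (1979).
* [Lia] Y. Liang, *Arithmetic of 0-cycles on varieties defined over number fields*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
* [Lin] Nguyen Manh Linh, *On the descent conjecture for rational points and zero-cycles*, arXiv:2305.13228.
* [SS] S. Saito, K. Sato, *A finiteness theorem for zero-cycles over p-adic fields*, Ann. of Math. 172 (2010).
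* [Se] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.
* [Wi] O. Wittenberg, *Zéro-cycles sur les fibrations au-dessus d'une courbe de genre quelconque*, Duke Math. J. 161 (2012).
* [Zh] H. Zhang, *Abelianized descent obstruction for 0-cycles*, arXiv:2506.22980.
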